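\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\SHXo}{\mathcal{SH}_m(X,\omega)}
\newcommand{\vep}{\varepsilon}
\newcommand{\ind}{{\bf 1}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Regularization of $(\omega,m)$-subharmonic functions]{An explicit regularization of $(\omega,m)$-subharmonic functions on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Nguyen showed, by solving complex Hessian equations, that every $(\omega,m)$-subharmonic function on a compact K\"ahler manifold is a decreasing limit of smooth ones. We give a short proof in which no equation is solved. The approximants are given by one integral formula, and their positivity follows from a change of variables. The proof also works for Hermitian metrics. We then recover the continuity of envelopes and the orthogonal relation, using only linear elliptic theory.
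\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, let $1\leq m\leq n$, and write $dd^c=\frac{i}{\pi}\partial\bar\partial$. The potential theory of the Hessian operator
$$
H_m(u)=(\omega+dd^cu)^m\wedge\omega^{n-m}
$$
rests on the smooth approximation of $(\omega,m)$-subharmonic functions. For $m=n$ such approximations are due to Demailly \cite{De94} and B{\l}ocki--Ko{\l}odziej \cite{BK07}. For $m<n$ the positivity condition depends on the metric, and convolution in a chart does not preserve it.

Pli\'s \cite{Pl13} treated continuous functions by combining the local Dirichlet problem with Richberg's gluing; see also \cite{HLP20}. The general case is the main result of Lu and Nguyen \cite[Theorem 2]{LN15}.

\begin{theorem}\label{thm: main}
Every $u\in\SHXo$ is the pointwise limit of a decreasing sequence in $\SHXo\cap\Cc^\infty(X)$.
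\end{theorem}

Following Berman \cite{Be19} and Eyssidieux--Guedj--Zeriahi \cite{EGZ13}, they approximate envelopes by solutions of a family of Hessian equations. Ko{\l}odziej and Nguyen \cite{KN16} extended the result to Hermitian metrics. The shortest proof we know, by Guedj and Lu \cite[Theorem 1.7]{GL23}, follows the same plan. All three proofs need the smooth solvability of the Hessian equation. This depends on the second order estimate of Hou--Ma--Wu \cite{HMW10} (or \cite{Sz18} in the Hermitian case), on the Liouville theorem of Dinew--Ko{\l}odziej \cite{DK17} with a blow-up argument, and on Evans--Krylov theory.

We replace all of this by a formula. Fix a smooth embedding $\iota:X\to\R^N$ and set
$$
\rho(x,y):=|\iota(x)-\iota(y)|^2,\qquad dV:=\omega^n\Big/\int_X\omega^n .
$$

\begin{theorem}\label{thm: formula}
There is a constant $C_0=C_0(X,\omega,\iota)$ such that for all $u\in\SHXo$, $\delta>0$, $A>0$ and $p\geq1/\delta$, the function
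\begin{equation}\label{eq: U}
U(x):=\frac1p\log\int_X\frac{e^{pu(y)}}{(1+A\rho(x,y))^{p\delta}}\,dV(y)
\end{equation}
is smooth and $(1+C_0\delta)\omega+dd^cU$ is $m$-positive.
\end{theorem}

The point is that $C_0$ does not depend on $A$. We can therefore fix a small $\delta$, localize by taking $A$ large, and then take $p$ large. This gives Theorem \ref{thm: main} in a few lines, with no truncation, gluing, envelopes or viscosity theory. Apart from calculus and measure theory, the proof uses G{\aa}rding's description of $m$-positive forms and the fact that a function whose Laplacian is a measure has an integrable gradient.

The function $U$ is a smoothed form of the sup-convolution $\sup_y\,[u(y)-\delta\log(1+A\rho(x,y))]$. The closest earlier construction is that of Cheng and Xu \cite{CX22}. They use a sup-convolution with quadratic penalty and obtain semiconvex approximants when the bisectional curvature is non-negative. Like them, we move $y$ with $x$ by a complex affine map with isometric differential. Absorbing a curvature error in a logarithmic term is an idea familiar from the Kiselman--Legendre transform in \cite{De94}. Here the logarithmic penalty removes the curvature assumption, and the integral in place of the supremum gives smoothness.

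Our second application concerns the envelope
$$
P(h):=\sup\{u\in\SHXo \mid u\leq h\}.
$$
The next statement consists of \cite[Theorem 1]{LN15} and the inequality in \cite[Theorem 3.2]{LN15}.

\begin{theorem}\label{thm: envelope}
If $h\in\Cc(X)$, then $P(h)$ is a continuous $(\omega,m)$-subharmonic function and $H_m(P(h))$ vanishes on $\{P(h)<h\}$. If $h\in\Cc^2(X)$, then
$$
H_m(P(h))\leq\ind_{\{P(h)=h\}}H_m(h).
$$
\end{theorem}

Theorems \ref{thm: main} and \ref{thm: formula} are proved in Section \ref{sect: approx}. Section \ref{sect: orth} is a supplement which completes the proof of Theorem \ref{thm: envelope}, again without solving a non-linear equation. It is not needed for the regularization.

\section{Preliminaries}\label{sect: prelim}

In this section and the next, $\omega$ may be any Hermitian metric. We write $\Delta u:=n\,dd^cu\wedge\omega^{n-1}/\omega^n$.

\subsection{$m$-Positive forms}
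A real $(1,1)$-form $\beta$ at a point is \emph{$m$-positive} if $\beta^k\wedge\omega^{n-k}\geq0$ for $k=1,\dots,m$. This condition is invariant under complex linear isometries of tangent spaces, and semipositive forms satisfy it. By G{\aa}rding's theory \cite{Ga59} (see also \cite{Bl05}), $\beta$ is $m$-positive if and only if
\begin{equation}\label{eq: Garding}
\beta\wedge\alpha_1\wedge\cdots\wedge\alpha_{m-1}\wedge\omega^{n-m}\geq0
\quad\text{for all $m$-positive }\alpha_1,\dots,\alpha_{m-1}.
\end{equation}
In particular the $m$-positive forms at a point make up a closed convex cone. Its boundary lies in $\{\beta^m\wedge\omega^{n-m}=0\}$.

\subsection{$(\omega,m)$-Subharmonic functions}
We use the definition of \cite{LN15}.

\begin{defi}
An integrable upper semicontinuous function $u:X\to[-\infty,+\infty)$ belongs to $\SHXo$ if the following hold in every chart.

(i) For all smooth $m$-positive forms $\alpha_1,\dots,\alpha_{m-1}$ we have, in the sense of currents,
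$$
(\omega+dd^cu)\wedge\alpha_1\wedge\cdots\wedge\alpha_{m-1}\wedge\omega^{n-m}\geq0 .
$$

(ii) If $v$ is upper semicontinuous and $v=u$ almost everywhere, then $u\leq v$.
\end{defi}

Condition (ii) is automatic for continuous $u$. So by (\ref{eq: Garding}), a smooth $u$ belongs to $\SHXo$ exactly when $\omega+dd^cu$ is $m$-positive.

We need two facts about a general $u\in\SHXo$. First,
\begin{equation}\label{eq: ess}
u(x)=\lim_{r\to0}\ \esssup_{B(x,r)}u\qquad\text{for every }x\in X.
\end{equation}
Indeed, the right-hand side is upper semicontinuous, is at most $u$, and equals $u$ at Lebesgue points, so (ii) applies. Second, (i) with all $\alpha_j=\omega$ shows that $n+\Delta u$ is a positive measure. Hence $u\in W^{1,1}(X)$ by linear elliptic regularity.

\subsection{Friedrichs' lemma}
Let $\eta_\vep\geq0$ be standard mollifiers on $\R^d$. The following is classical \cite{Fr44}.

\begin{lem}\label{lem: Friedrichs}
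Let $L=\sum a_{jk}\partial_j\partial_k$ have smooth coefficients on an open subset of $\R^d$, and let $u\in W^{1,1}_{\rm loc}$. Then $L(u*\eta_\vep)-(Lu)*\eta_\vep\to0$ in $L^1_{\rm loc}$.
\end{lem}

\begin{proof}
The difference is a sum of terms $b\,\partial_j(f*\eta_\vep)-(b\,\partial_jf)*\eta_\vep$, with $b$ smooth and $f=\partial_ku\in L^1_{\rm loc}$. At $y$ such a term equals
$$
\int f(z)\big[(b(y)-b(z))\,\partial_j\eta_\vep(y-z)+\partial_jb(z)\,\eta_\vep(y-z)\big]\,dz .
$$
The bracket is $O(\vep^{-d})$ and is supported in $|y-z|\leq\vep$, so these operators on $f$ are locally bounded in $L^1$, uniformly in $\vep$. They tend to $0$ on smooth $f$, hence on all $f$ by density.
\end{proof}

\section{Approximation of $(\omega,m)$-subharmonic functions}\label{sect: approx}

\begin{proof}[Proof of Theorem \ref{thm: formula}]
The function $e^{pu}$ is bounded and positive almost everywhere, and the kernel is smooth and positive. So $U$ is smooth.

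We check positivity at a point $a\in X$. Choose holomorphic coordinates with $a=0$, defined on the ball $\B_3=\{|z|<3\}$. We take them from a fixed finite atlas, up to a translation and a fixed dilation. Then the constants $C$ below depend only on $(X,\omega,\iota)$.

\medbreak
\noindent{\bf Step 1}: \emph{moving $y$ with $x$.}
Write $|\xi|^2_{\omega(y)}=\langle g(y)\xi,\xi\rangle$ and set $Q(y):=g(y)^{-1/2}g(0)^{1/2}$. Then $Q(y):T_aX\to T_yX$ is a complex linear isometry, smooth in $y$, and $Q(0)=I$. Fix $\chi\in\Cc_c^\infty(\B_1)$ with $0\leq\chi\leq1$ and $\chi(0)=1$. Put $T:=\chi Q$, extended by zero, and define
$$
\Phi_x(y):=y+T(y)x\quad(y\in\B_1),\qquad \Phi_x(y):=y\quad(y\in X\setminus\B_1).
$$
For small $x\in\C^n$ this is a diffeomorphism of $X$. We have $\Phi_0={\rm id}$ and $\Phi_x(a)=x$. Define $J>0$ by $\Phi_x^*dV=J(x,\cdot)\,dV$, and set
$$
k(x,y):=-\delta\log\big(1+A\rho(x,\Phi_x(y))\big)+\frac1p\log J(x,y).
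$$

\medbreak
\noindent{\bf Step 2}: \emph{we claim that}
\begin{equation}\label{eq: kernel}
dd^c_xk(0,y)\geq-C_0\delta\,\omega(a)\qquad\text{for all }y\in X.
\end{equation}
Let $F(x,y):=\iota(x)-\iota(\Phi_x(y))$. Since $F(x,a)=0$ for all small $x$, the derivatives $D_xF(0,\cdot)$ and $D_x^2F(0,\cdot)$ are smooth functions on $X$ which vanish at $a$. As $\iota$ is an embedding, we get at $x=0$
$$
|D_xF|+|D_x^2F|\leq C\,{\rm dist}(a,y)\leq C\,|\iota(a)-\iota(y)|=C|F|.
$$
Hence $r:=|F|^2=\rho(x,\Phi_x(y))$ satisfies $|D_xr|+|D^2_xr|\leq Cr$ at $x=0$. Therefore
$$
\big|D_x^2\log(1+Ar)\big|\leq\frac{A|D_x^2r|}{1+Ar}+\frac{A^2|D_xr|^2}{(1+Ar)^2}\leq C ,
$$
whatever the value of $A$. Since also $|D^2_x\log J(0,y)|\leq C$ and $1/p\leq\delta$, the claim follows.

\medbreak
\noindent{\bf Step 3}: \emph{differentiating the integral.}
Let $w\in L^1(X)$ be bounded above and smooth in $\B_2$, and define $W$ by (\ref{eq: U}) with $w$ in place of $u$. The change of variables $y\mapsto\Phi_x(y)$ gives
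$$
e^{pW(x)}=\int_Xe^{pG(x,y)}\,dV(y),\qquad G(x,y):=w(\Phi_x(y))+k(x,y).
$$
The term $w(\Phi_x(y))$ is smooth for $y\in\B_2$ and independent of $x$ for $y\notin\B_1$, so we may differentiate under the integral sign. Let $\mu$ be the probability measure $e^{p(G(0,\cdot)-W(a))}dV$. At $x=0$ we find $dW=\int d_xG\,d\mu$ and
\begin{equation}\label{eq: convex}
dd^cW=\int dd^c_xG\,d\mu+p\int d_x(G-W)\wedge d_x^c(G-W)\,d\mu\ \geq\int dd^c_xG\,d\mu .
\end{equation}
For $y\in\B_1$ the map $x\mapsto\Phi_x(y)$ is complex affine with differential $T(y)$. So (\ref{eq: kernel}) and (\ref{eq: convex}) give
\begin{equation}\label{eq: key}
C_0\delta\,\omega(a)+dd^cW(a)\ \geq\ \int_{\B_1}T(y)^*dd^cw(y)\,d\mu(y).
\end{equation}
Note also that $\mu\leq e^{p(\sup w-W(a))}\,dV$.

\medbreak
\noindent{\bf Step 4}: \emph{conclusion.}
Fix $m$-positive forms $\alpha_1,\dots,\alpha_{m-1}$ at $a$. For a real $(1,1)$-form $\beta$ at $a$, set
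$$
\Lambda(\beta):=\beta\wedge\alpha_1\wedge\cdots\wedge\alpha_{m-1}\wedge\omega^{n-m}/\omega^n .
$$
The functional $\Lambda$ is non-negative on semipositive forms. The forms $\tilde\alpha_j(y):=(Q(y)^{-1})^*\alpha_j$ are smooth and $m$-positive on $\B_3$. Since $Q(y)$ is an isometry,
$$
Lw(y):=\Lambda\big(T(y)^*dd^cw(y)\big)=\chi^2\,\frac{dd^cw\wedge\tilde\alpha_1\wedge\cdots\wedge\tilde\alpha_{m-1}\wedge\omega^{n-m}}{\omega^n}(y).
$$
Thus $L$ is a linear operator as in Lemma \ref{lem: Friedrichs}, and condition (i) gives
$$
Lu\geq-\chi^2\Lambda(\omega)\geq-\Lambda(\omega)
$$
in the sense of distributions.

Let $w_\vep:=u*\eta_\vep$ on $\B_2$ and $w_\vep:=u$ elsewhere, and let $W_\vep,\mu_\vep$ be the corresponding objects of Step 3. By Lemma \ref{lem: Friedrichs}, $Lw_\vep\geq-\Lambda(\omega)-e_\vep$ on $\B_1$, where $0\leq e_\vep\to0$ in $L^1(\B_1)$. Applying $\Lambda$ to (\ref{eq: key}) yields
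$$
\Lambda\big((1+C_0\delta)\omega+dd^cW_\vep(a)\big)\geq-\int_{\B_1}e_\vep\,d\mu_\vep .
$$
Now $w_\vep\leq\sup u$ and $w_\vep\to u$ in $L^1$, so $e^{pw_\vep}\to e^{pu}$ in $L^1$. The kernel in (\ref{eq: U}) is smooth, hence $W_\vep\to U$ in $\Cc^2(X)$. In particular the densities of the $\mu_\vep$ stay bounded, and the right-hand side tends to $0$. We obtain $\Lambda\big((1+C_0\delta)\omega+dd^cU(a)\big)\geq0$. The $\alpha_j$ were arbitrary, so (\ref{eq: Garding}) finishes the proof.
\end{proof}

\begin{prop}\label{prop: between}
Let $h\in\Cc(X)$, $\vep>0$, and let $u\in\SHXo$ satisfy $u\leq h-4\vep$. Then there is a smooth $v\in\SHXo$ with $u<v<h$. Moreover $|dv|$ is bounded by a constant independent of $u$.
\end{prop}

\begin{proof}
Subtracting a constant from $u$ and $h$, we may assume $h\leq0$. Choose $\delta>0$ so small that $\lambda:=1+C_0\delta$ satisfies $\lambda h\geq h-\vep$. Then $u\leq\lambda h-3\vep$. As $h$ is bounded and uniformly continuous, we can choose $A$ so large that
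$$
\lambda h(y)-\delta\log(1+A\rho(x,y))\leq\lambda h(x)+\vep\qquad\text{for all }x,y\in X.
$$
Let $U_p$ be given by (\ref{eq: U}). Since $dV$ is a probability measure, $U_p\leq\lambda h-2\vep$ for all $p$.

The number $e^{U_p(x)}$ is the $L^p(dV)$ norm of $y\mapsto e^{u(y)}(1+A\rho(x,y))^{-\delta}$. As $p\to\infty$ it increases to the essential supremum of this function, which is at least $e^{u(x)}$ by (\ref{eq: ess}). The open sets $\{u<U_p+\vep\}$ therefore increase with $p$ and cover $X$. By compactness, one of them equals $X$, for some $p\geq1/\delta$.

Set $v:=(U_p+\vep)/\lambda$. By Theorem \ref{thm: formula}, $v$ is smooth and belongs to $\SHXo$. Since $u\leq0$, we have $u\leq u/\lambda<v<h$. Finally, $dU_p$ is an average of the forms $-\delta\,d_x\log(1+A\rho(x,y))$, and $\delta,A$ depend only on $h$ and $\vep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
As $u$ is upper semicontinuous, there are continuous functions $f_j>u$, $j\geq0$, decreasing to $u$. Put $v_0:=f_0$. Given a continuous $v_{j-1}>u$, set $h_j:=\min(v_{j-1},f_j)$. The function $h_j-u$ is positive and lower semicontinuous, so it has a positive lower bound on $X$. Proposition \ref{prop: between} gives a smooth $v_j\in\SHXo$ with $u<v_j<h_j$. The sequence $(v_j)_{j\geq1}$ decreases to $u$.
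\end{proof}

\begin{cor}\label{cor: envelope}
For $h\in\Cc(X)$, the envelope $P(h)$ is a uniform limit of smooth functions $v\in\SHXo$ with $v\leq P(h)$. In particular $P(h)$ is continuous and belongs to $\SHXo$.
\end{cor}

\begin{proof}
Fix $\vep>0$. For each $u\in\SHXo$ with $u\leq h$, Proposition \ref{prop: between} gives a smooth $v_u\in\SHXo$ with $u-4\vep<v_u<h$, and these functions are uniformly Lipschitz. Their supremum is continuous and lies between $P(h)-4\vep$ and $P(h)$. As $\vep$ is arbitrary, $P(h)$ is continuous.

By compactness, finitely many of the $v_u$, say $v_1,\dots,v_\ell$, satisfy $\max_iv_i>P(h)-5\vep$. The smooth function $\frac1q\log\big(\frac1\ell\sum_ie^{qv_i}\big)$ belongs to $\SHXo$, by the computation (\ref{eq: convex}). For large $q$ it lies between $P(h)-6\vep$ and $P(h)$. Finally, condition (i) passes to uniform limits.
\end{proof}

\section{The orthogonal relation}\label{sect: orth}

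From now on $\omega$ is K\"ahler. For smooth $v,v'\in\SHXo$ and a test function $\psi$, Stokes' formula and (\ref{eq: Garding}) give
$$
\Big|\int_X\psi\,(H_m(v)-H_m(v'))\Big|\leq C\|\psi\|_{\Cc^2}\sup_X|v-v'| .
$$
By Theorem \ref{thm: main} and Dini's theorem, $H_m$ therefore extends to the continuous functions in $\SHXo$, and it is weakly continuous under uniform convergence. This is the operator of \cite{LN15}.

We bound the Laplacian of an envelope by regularizing it and comparing the result with the envelope itself, a strategy which goes back to \cite{BT76,BD12}. Our regularization is the resolvent $G_t:=(1-t\Delta)^{-1}$, $t>0$. It preserves order, constants and smoothness, commutes with $\Delta$, and satisfies $G_t-1=t\Delta G_t$. Also $G_tf\to f$ in $L^q$ as $t\to0$, for $f\in L^q$ and $1<q<\infty$.

\begin{lem}\label{lem: resolvent}
There are $C_1>0$ and $t_0\in(0,1)$ with the following property. Let $v\in\SHXo$ be smooth, $0<t<t_0$, $w:=G_tv$ and $M:=\max_X(n+\Delta w)$. Then $(1+C_1tM)\omega+dd^cw$ is $m$-positive.
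\end{lem}

\begin{proof}
We have $n+\Delta w=G_t(n+\Delta v)\geq0$, which settles the case $m=1$. For $m\geq2$ we use a maximum principle for tensors, as in \cite{Ha86}. Let $s$ be the least number such that $\gamma:=(1+s)\omega+dd^cw$ is $m$-positive on $X$. We may assume $s>0$.

The Hodge Laplacian commutes with $dd^c$, and $\omega$ is parallel and harmonic. So the Weitzenb\"ock formula turns $w-t\Delta w=v$ into
\begin{equation}\label{eq: Weitzenbock}
\gamma-t\Delta\gamma-tR\gamma=s\omega+(\omega+dd^cv).
\end{equation}
Here $\Delta$ acts on forms as the trace of $\nabla^2$, normalized as on functions, and $R$ is a fixed curvature endomorphism.

At some point $a$ the form $\gamma(a)$ lies on the boundary of the cone of $m$-positive forms. Take a linear functional $\Lambda$, non-negative on this cone, with $\Lambda(\gamma(a))=0$ and $\Lambda(\omega)=1$. If $|\beta|$ is the Euclidean norm of the eigenvalues of $\beta$, then $|\beta|\omega\pm\beta\geq0$, so $|\Lambda(\beta)|\leq|\beta|$. Transport $\Lambda$ parallelly along the geodesics through $a$. Parallel transport is unitary, so $\Lambda(\gamma)\geq0$ on each geodesic, with equality at $a$. Hence $\Lambda(\Delta\gamma)\geq0$ at $a$, and (\ref{eq: Weitzenbock}) gives $s\leq Ct|\gamma(a)|$.

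Since $m\geq2$, the first two symmetric functions of the eigenvalues of $\gamma$ are non-negative. Thus $|\gamma|\leq{\rm tr}_\omega\gamma\leq M+ns$. We get $s\leq Ct(M+ns)$, and so $s\leq2CtM$ for small $t$.
\end{proof}

\begin{lem}\label{lem: maximal}
Let $h\in\Cc(X)$, let $D$ be an open coordinate ball, and let $g$ be smooth near $\bar D$ with $\omega+dd^cg$ $m$-positive on $D$. If $g\leq h$ on $D$ and $g\leq P(h)$ on $\partial D$, then $g\leq P(h)$ on $D$.
\end{lem}

\begin{proof}
By Corollary \ref{cor: envelope}, choose a smooth $v\in\SHXo$ with $P(h)-\vep<v\leq h$. Let $\kappa$ be a smooth convex function with $\kappa=0$ on $(-\infty,\vep]$ and $\kappa'=1$ on $[2\vep,\infty)$. The function $v+\kappa(g-v)$ equals $v$ near $\partial D$, and we extend it by $v$ outside $D$. Since $0\leq\kappa'\leq1$ and $\kappa''\geq0$, it belongs to $\SHXo$. On $D$ it lies between $g-2\vep$ and $\max(v,g)\leq h$. Hence $g-2\vep\leq P(h)$ on $D$.
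\end{proof}

Call a coordinate ball $D$ \emph{small} if there is a smooth function $\phi$ near $\bar D$ with $dd^c\phi\geq\omega$ and $-1/(2C_1)\leq\phi\leq0$ on $\bar D$. Taking $\phi=c(|z|^2-r^2)$, we see that every point is the centre of a small ball.

\begin{prop}\label{prop: local}
Let $f\in\Cc^2(X)$ and suppose that $u:=P(f)$ equals $f$ outside a small ball $D$. Then $H_m(u)=\ind_{\{u=f\}}H_m(f)$.
\end{prop}

\begin{proof}
For $0<t<t_0$ choose a smooth $v_t\in\SHXo$ with $u-t^2\leq v_t\leq u$. Set $w_t:=G_tv_t$, $M_t:=\max(n+\Delta w_t)$ and $K:=\max|\Delta f|$. Then $w_t\leq G_tf\leq f+Kt$. By Lemma \ref{lem: resolvent}, the function $g:=w_t-Kt+C_1tM_t\phi$ satisfies the hypotheses of Lemma \ref{lem: maximal} with $h=f$. Hence
$$
w_t\leq u+Kt+tM_t/2
$$
on $D$. This also holds outside $D$, where $u=f$. Since $t\Delta w_t=w_t-v_t$, we get $M_t\leq n+K+1+M_t/2$. Thus
$$
0\leq n+\Delta w_t\leq2(n+K+1).
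$$
It follows that $w_t\to u$ uniformly and that $\Delta u\in L^\infty$. Moreover, for $1<q<\infty$,
$$
\Delta w_t=G_t\Delta u+t^{-1}(G_t-1)(v_t-u)\longrightarrow\Delta u\quad\text{in }L^q .
$$
By the $L^q$ estimates for $\Delta$, the smooth functions $w_t/(1+C_1tM_t)\in\SHXo$ converge to $u$ in $W^{2,q}$, as well as uniformly. So $\omega+dd^cu$ is $m$-positive almost everywhere, and $H_m(u)$ is absolutely continuous, with density computed pointwise from $dd^cu$.

On $\{u=f\}$ we have $dd^cu=dd^cf$ almost everywhere, because $u-f\in W^{2,q}$. It remains to treat $\{u<f\}$. For large $q$, a $W^{2,q}$ function has at almost every point a second order Taylor expansion given by its weak derivatives \cite{CZ61}. Let $a\in\{u<f\}$ be such a point, with Taylor polynomial $\tau$ in coordinates centred at $a$. Suppose that $\omega+dd^c\tau$ is $m$-positive at $a$ and that $H_m(\tau)(a)>0$. Then this form is interior to the cone. For small $\vep$, and then small $r$, Lemma \ref{lem: maximal} applies to $g:=\tau-\vep|z|^2+\vep r^2/2$ on $\{|z|<r\}$. This is absurd, since $g(a)>u(a)$. So the density vanishes almost everywhere on $\{u<f\}$.
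\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: envelope}]
The first assertion is in Corollary \ref{cor: envelope}. Assume now that $h\in\Cc^2(X)$. Put $u:=P(h)$ and take smooth $v_j\in\SHXo$ with $v_j\leq u$ and $v_j\to u$ uniformly.

We first note that $H_m(h)\geq0$ on $\{u=h\}$. Indeed, in coordinates centred at a point $a$ of this set, $h+|z|^4-v_j$ has local minima at points $a_j\to a$. At $a_j$ we have $\omega+dd^c(h+|z|^4)\geq\omega+dd^cv_j$, so in the limit $\omega+dd^ch$ is $m$-positive at $a$.

Let $D$ be a small ball, let $\Omega\Subset D$ be open, and take $\psi\in\Cc_c^\infty(D)$ with $0\leq\psi\leq1$ and $\psi=1$ on $\Omega$. Set
$$
f_j:=v_j+\psi(h-v_j),\qquad u_j:=P(f_j).
$$
From $v_j\leq f_j\leq h$ we get $v_j\leq u_j\leq u$, and $u_j=f_j$ outside $D$. By Proposition \ref{prop: local},
$$
H_m(u_j)=\ind_{\{u_j=h\}}H_m(h)\leq\ind_{\{u=h\}}H_m(h)\qquad\text{on }\Omega .
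$$
Since $u_j\to u$ uniformly and such sets $\Omega$ cover $X$, the stated inequality follows.

If $h$ is only continuous, take smooth $h_j\to h$ uniformly. Then $P(h_j)\to P(h)$ uniformly, and the identity $\int_X(h_j-P(h_j))\,H_m(P(h_j))=0$ passes to the limit.
\end{proof}

\subsection*{Concluding remarks}

The proof of Theorem \ref{thm: main} also covers the setting of \cite[Theorem 1.7]{GL23}, where $\omega+dd^cu$ is replaced in (i) by $\theta+dd^cu$ for a second Hermitian form $\theta$. Given $\sigma>0$, choose the support of $\chi$ so small that $T(y)^*\theta(y)\leq(1+\sigma)\theta(a)$ for all $a$ and $y$. Step 4 then gives $Lu\geq-(1+\sigma)\Lambda(\theta)$, so $(1+\sigma+C_\sigma\delta)\theta+dd^cU$ is $m$-positive. In Proposition \ref{prop: between} one takes $\lambda=1+\sigma+C_\sigma\delta$, choosing first $\sigma$ and then $\delta$.

Theorems \ref{thm: main} and \ref{thm: envelope} are the two inputs on which the variational solution of the degenerate Hessian equation in \cite{LN15} is built. We have not changed that variational argument.

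\end{document}
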